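\documentclass{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Data}{\mathfrak{D}}
\newcommand{\Sign}{\mathcal{S}}
\newcommand{\Aut}{\mathcal{A}}
\newcommand{\Vars}{\mathcal{X}}
\newcommand{\rel}{\mathord{\lhd}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\tp}{\mathit{tp}}
\newcommand{\col}{\mathit{col}}
\newcommand{\EMSO}{\textup{rEMSO}}
\newcommand{\para}[1]{\par\medskip\noindent\textbf{#1}\ \ignorespaces}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{A short proof that class register automata capture EMSO logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Class register automata are one-way devices that read words with several data
values per position. Bollig showed that every sentence of a local existential
monadic second-order logic can be turned into an equivalent automaton of this
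kind, in elementary time. We give a short and self-contained proof of this
theorem, for arbitrary signatures. Our automaton guesses a coloring of the
positions and indexes its registers by colors. One condition on its states then
forces every short path with equally colored ends to be closed, so that colors
serve as local names for positions. This replaces the simulation of overlapping
spheres in the original proof. The argument also applies to infinite data words,
where it makes the translation effective.
\end{abstract}

\section{Introduction}

In a \emph{data word}, each position carries a label from a finite alphabet and
some values from an infinite domain, such as process identifiers. Several kinds
of automata read data words from left to right, among them register automata
\cite{KF94} and class memory automata \cite{BS10}. If data words stand for
executions of a concurrent system, one would like to compile a logical
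specification into such a device. This is the \emph{realizability} problem.
Bollig \cite{B11} introduced \emph{class register automata} for this purpose and
proved that they realize every sentence of $\EMSO$, a local existential monadic
second-order logic with any number of variables.

His proof extends that of Bollig and Leucker \cite{BL06} for message-passing
automata. Hanf's theorem \cite{H65,BK12} reduces the task to counting
neighborhoods of a fixed radius, called spheres. Most of the work then goes into
an automaton that outputs the sphere around each position. Its states are sets
of spheres, each with an active node and a color. Its correctness rests on a
simulation lemma for paths and on an isomorphism that is built radius by radius.
The obstacle is cycles: passing states along edges reveals which labels a path
meets, but not whether the path has returned to its start.

For a fixed set of processes and no data, Bollig, Fortin, and Gastin
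\cite{BFG18} later did without spheres. They recognize closed paths by coloring
events, using that a monotone map has no cycles other than fixed points. In data
words, however, monotonicity is guaranteed only for edges whose ends agree on
labels and data values. Moreover, their translation, which handles a logic with
the causal order, is non-elementary. We know of no second proof of the theorem of
\cite{B11} in its full generality.

\para{Contribution.}
We prove that theorem with a simpler automaton. It guesses a color for every
position. The state at a position is its \emph{view}, the table of the colors
reached by short paths. Given the colors, the views are the unique solution of
some equations between neighbors, so they are easy to check. Two rules then turn
colors into local names. First, registers are indexed by colors, and neighbors
must agree on the colors that they both see. Hence nearby positions of the same
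color have the same data values. Second, if a short path has equally colored
ends, then moving both ends one step in the path's first direction must give
equal colors again. If such a path ended to the left of its start, monotonicity
would allow us to slide it to the left forever. So it is closed.

Separating nearby positions by colors, guessing data values, and deriving a
descending chain from monotonicity are all ideas from \cite{B11}. Testing closed
paths by colors is close to \cite{BFG18}, and views are a standard tool for
anonymous networks \cite{A80,YK96}. Our contribution is the two rules, which let
one short descent argument certify all local equalities between positions. On the
logical side we need a locality lemma. It is the quantifier elimination of Durand
and Grandjean \cite{DG07}, with radii controlled as by Bollig and Kuske
\cite{BK12}. We include its proof, so that no external result is used. As a
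by-product, the translation for infinite data words becomes effective, a question
left open in the long version of \cite{B11}.

\para{Outline.}
Sections~\ref{sec:words}--\ref{sec:cra} recall the setting of \cite{B11} and fix
notation for paths and types. Section~\ref{sec:main} contains the whole proof.
Section~\ref{sec:infinite} treats infinite words, and
Section~\ref{sec:conclusion} concludes.

\section{Data Words}\label{sec:words}

We write $[n]$ for $\{1,\ldots,n\}$. Fix a non-empty finite alphabet $\Sigma$, an
infinite set $\Data$ of data values, and $m\ge 0$. A \emph{data word} is a
sequence $w=w_1\ldots w_n$ over $\Sigma\times\Data^m$. The letter $w_i$ consists
of a label $\ell(i)$ and data values $d^1(i),\ldots,d^m(i)$.

A \emph{signature} $\Sign$ is a finite set of symbols $\rel$, each interpreted in
every data word as a binary relation on positions, such that
\begin{itemize}
\item[(1)] $i\lhd j$ implies $i<j$;
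\item[(2)] every position has at most one $\rel$-successor;
\item[(3)] every position has at most one $\rel$-predecessor;
\item[(4)] whenever $i\lhd j$, $i'\lhd j'$, $w_i=w_{i'}$, and $w_j=w_{j'}$, we
have $i<i'$ iff $j<j'$.
\end{itemize}
Property (4) is called \emph{monotonicity}. Throughout, $\Sign$ is an arbitrary
signature.

\para{Paths.}
Let $D=\{\rel,\rel^{-1}\mid\rel\in\Sign\}$ be the set of \emph{directions}. A
\emph{path} is a word over $D$, and $D_t$ is the set of paths of length at most
$t$. We write $i\cdot\rel$ and $i\cdot\rel^{-1}$ for the $\rel$-successor and the
$\rel$-predecessor of $i$. By composition, every path $u$ defines a partial map
$i\mapsto i\cdot u$, with $i\cdot\epsilon=i$. Let $u^{-1}$ be $u$ read backwards
with all directions inverted. By (2) and (3),
\[ i\cdot u=j \quad\text{iff}\quad j\cdot u^{-1}=i. \]
Two positions are \emph{within distance $t$} if a path from $D_t$ leads from one
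to the other.

\section{Logic}\label{sec:logic}

The first-order formulas that we consider are given by
\[ \psi ::= \ell(x)=a \mid d^k(x)=d^l(x) \mid x\lhd y \mid x=y \mid x\in X
\mid \neg\psi \mid \psi\vee\psi \mid \exists x\,\psi \]
with $a\in\Sigma$, $k,l\in[m]$, and $\rel\in\Sign$. Variables $x,y$ range over
positions and $X$ over sets of positions. An $\EMSO(\Sign)$-\emph{sentence} is a
formula $\phi=\exists X_1\ldots\exists X_s\,\psi$ without free variables. The set
of data words satisfying $\phi$ is $L(\phi)$.

Fix $\Vars=\{X_1,\ldots,X_s\}$. A \emph{marking} $M$ of $w$ gives each position
$i$ the set $M(i)\subseteq\Vars$ of the variables that contain it. Thus,
$w\in L(\phi)$ iff some \emph{marked word} $(w,M)$ satisfies $\psi$. The
\emph{profile} of a position $i$ of $(w,M)$ is
\[ \lambda(i)=\bigl(\ell(i),\ \{(k,l)\mid d^k(i)=d^l(i)\},\ M(i)\bigr), \]
an element of the finite set $\Lambda=\Sigma\times 2^{[m]\times[m]}\times 2^\Vars$.

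A \emph{$t$-fact} is a statement
\[ \lambda(x\cdot u)=b \qquad\text{or}\qquad x\cdot u=y, \]
where $u\in D_t$, $b\in\Lambda$, and the variables $x,y$ may coincide. It is false
if $x\cdot u$ is undefined. Given an assignment $\nu$ of positions to finitely
many variables, its \emph{$t$-type} $\tp_t(\nu)$ is the set of true $t$-facts
about these variables. The $t$-type $\tp_t(i)$ of a position $i$ is that of the
assignment $x\mapsto i$, where $x$ is a fixed variable that we rename when needed.
So $\tp_t(i)$ says which profiles the short paths from $i$ reach, and which of
these paths are closed.

\section{Class Register Automata}\label{sec:cra}

\begin{definition}[\cite{B11}]
A \emph{class register automaton}
$\Aut=(Q,R,\Delta,(F_{\rel})_{\rel\in\Sign},\Phi)$ has finite sets $Q$ of states
and $R$ of registers, sets $F_{\rel}\subseteq Q$ of local final states, a global
condition $\Phi$, which is a boolean combination of atoms `$q\le N$' with
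$q\in Q$ and $N\in\N$, and a finite set $\Delta$ of transitions
\[ (p,g)\stackrel{a}{\longrightarrow}(q,f). \]
Here $a\in\Sigma$, $q\in Q$, and $p:\rel\mapsto p_{\rel}$ is a partial map from
$\Sign$ to $Q$. The guard $g$ is a boolean combination of equations
$\theta=\theta'$ between terms from $[m]\cup(\dom(p)\times R)$. The update $f$ is
a partial map from $R$ to $(\dom(p)\times R)\cup([m]\times\N)$.
\end{definition}

A \emph{run} on $w$ gives each position $i$ a state $q_i$ and a partial map
$\rho_i$ from $R$ to $\Data$. At $i$, the term $k\in[m]$ has the value $d^k(i)$,
and the term $(\rel,r)$ has the value $\rho_{i\cdot\rel^{-1}}(r)$. For each $i$,
there must be a transition $(p,g)\stackrel{\ell(i)}{\longrightarrow}(q_i,f)$ such
that
\begin{itemize}
\item $p_{\rel}$ is defined iff $i\cdot\rel^{-1}$ is, and then
$p_{\rel}=q_{i\cdot\rel^{-1}}$;
\item $g$ is true, where an equation holds iff both values are defined and equal;
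\item if $f(r)=(\rel,r')$, then $\rho_i(r)$ is the value of the term $(\rel,r')$;
if $f(r)=(k,t)$, then $\rho_i(r)=d^k(j)$ for some $j$ within distance $t$ of $i$;
and if $f(r)$ is undefined, so is $\rho_i(r)$.
\end{itemize}
Thus, the update $(k,0)$ stores the current value $d^k(i)$, while $(k,t)$ with
$t>0$ guesses a nearby one. The run is \emph{accepting} if $q_i\in F_{\rel}$
whenever $i\cdot\rel$ is undefined, and $\Phi$ is true when `$q\le N$' is read as
$|\{i\mid q_i=q\}|\le N$. The words that have an accepting run form $L(\Aut)$.

\section{Realizability of EMSO Specifications}\label{sec:main}

We prove the main theorem of \cite{B11}. \emph{Elementary} means bounded by a
tower of exponentials of fixed height in the size of the formula, $|\Sign|$,
$|\Sigma|$, and $m$.

\begin{theorem}\label{thm:main}
Let $\Sign$ be any signature. From an $\EMSO(\Sign)$-sentence $\phi$, one can
compute in elementary time a class register automaton $\Aut$ over $\Sign$, of
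elementary size, with $L(\Aut)=L(\phi)$.
\end{theorem}

Let $\phi=\exists X_1\ldots\exists X_s\,\psi$, where $\psi$ is first-order and has
$h$ quantifiers. Put $B=3^h$ and $N=h\cdot|D_B|+1$. The \emph{census} of a marked
word sends every set $\tau$ of $B$-facts about $x$ to
$\min(N,|\{i\mid\tp_B(i)=\tau\}|)$. The first step is standard: the census
determines the truth of $\psi$.

\begin{lemma}[cf.\ \cite{DG07,BK12}]\label{lem:local}
There is an elementary-time algorithm that takes $\psi$ and a map from sets of
$B$-facts about $x$ to $\{0,\ldots,N\}$, and answers yes or no. If the map is the
census of $(w,M)$, the answer is yes iff $(w,M)$ satisfies $\psi$.
\end{lemma}

\begin{proof}
Assume that the quantifiers bind distinct variables. We recursively evaluate a
subformula of quantifier depth at most $e\le h$ under an assignment $\nu$, knowing
only the census and $\tp_{3^e}(\nu)$. We start with $\psi$ and the empty
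assignment. Atomic formulas are decided by $1$-facts, and boolean connectives are
immediate. For $\exists y\,\chi$, let $t=3^{e-1}$. It is enough to list the types
$\tp_t(\nu[y\mapsto j])$ of all extensions of $\nu$ and to evaluate $\chi$ on
each. Call $j$ \emph{near} if $j=\nu(x)\cdot v$ for some $x\in\dom(\nu)$ and
$v\in D_t$, and \emph{far} otherwise.

The type $\tp_{3t}(\nu)$ tells us which of the expressions $\nu(x)\cdot v$ are
defined. It also tells us which coincide, since $\nu(x)\cdot v=\nu(z)\cdot v'$
amounts to the fact $x\cdot vv'^{-1}=z$. For $j=\nu(x)\cdot v$, each $t$-fact that
mentions $y$ is equivalent to a $3t$-fact that does not (here $z\in\dom(\nu)$):
\[\begin{array}{rcl@{\qquad}rcl}
\lambda(y\cdot u)=b &\Leftrightarrow& \lambda(x\cdot vu)=b, &
y\cdot u=z &\Leftrightarrow& x\cdot vu=z,\\[0.5ex]
y\cdot u=y &\Leftrightarrow& x\cdot vuv^{-1}=x, &
z\cdot u=y &\Leftrightarrow& z\cdot uv^{-1}=x.
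\end{array}\]
So we obtain $\tp_t(\nu[y\mapsto j])$ for every near $j$ and, for every $\tau$,
the number $n_\tau<N$ of near positions of $t$-type $\tau$.

If $j$ is far, all $t$-facts linking $y$ to another variable are false, so
$\tp_t(\nu[y\mapsto j])$ is the union of $\tp_t(\nu)$ and $\tp_t(j)$. A far
position of $t$-type $\tau$ exists iff more than $n_\tau$ positions have this
type. The census decides this, because $B$-types determine $t$-types and
$n_\tau<N$.

The recursion has depth at most $|\psi|$. Every call handles sets of $B$-facts
about at most $h$ variables, with an elementary number of steps and of recursive
calls. This bound holds whether or not the input is a census.
\qed
\end{proof}

It remains to compute types with an automaton, which also guesses the marking.

\begin{proposition}\label{prop:types}
From $B$ and $\Vars$, one can compute in elementary time a class register
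automaton $\Aut_B$ with global condition $\mathit{true}$, and a map $\pi$ from its
states to sets of $B$-facts about $x$, with the following property. Say that a run
on $w$ \emph{describes} $(w,M)$ if $\pi(q_i)=\tp_B(i)$ for all positions $i$. Then
\begin{itemize}
\item[(a)] every marked word is described by some accepting run, and
\item[(b)] every accepting run describes some marked word.
\end{itemize}
\end{proposition}

The theorem follows by choosing the global condition.

\begin{proof}[of Theorem~\ref{thm:main}]
Let $Q$ be the state set of $\Aut_B$. The \emph{count} of a run is the map
$\mu:Q\to\{0,\ldots,N\}$ with $\mu(q)=\min(N,|\{i\mid q_i=q\}|)$. Having count
$\mu$ is expressed by the conjunction, over all $q$, of `$q\le\mu(q)$' (omitted if
$\mu(q)=N$) and $\neg$`$q\le\mu(q)-1$' (omitted if $\mu(q)=0$). If a run of count
$\mu$ describes $(w,M)$, then the census of $(w,M)$ is
\[ \textstyle\tau\mapsto\min\bigl(N,\ \sum_{q\,:\,\pi(q)=\tau}\mu(q)\bigr). \]
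Apply Lemma~\ref{lem:local} to this map for each of the $(N+1)^{|Q|}$ possible
$\mu$. Let $\Phi$ say that the count is one of those for which the answer is yes,
and let $\Aut$ be $\Aut_B$ with global condition $\Phi$. By (a) and (b), $\Aut$
accepts $w$ iff some $(w,M)$ satisfies $\psi$. All steps take elementary time.
\qed
\end{proof}

\para{The Type Automaton.}
Let $K=|D_{2B+3}|$. The set of \emph{colors} is $C=\Lambda\times[K]$, so a color
is a profile together with a number. A \emph{state} is a map
$q:D_{B+1}\to C\cup\{\bot\}$ with $q(\epsilon)\ne\bot$ such that, for all
$\delta\in D$ and all paths $v$ with $|\delta v|\le B$,
\begin{equation}\tag{S}\label{eq:S}
q(\delta v)=q(\epsilon)\quad\Longrightarrow\quad q(\delta v\delta)=q(\delta).
\end{equation}
The intended meaning of $q(u)$ is the color reached by $u$ from the current
position. We say that $q$ \emph{sees} the colors in its range. The set $\pi(q)$
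contains, for $u\in D_B$, the fact $\lambda(x\cdot u)=b$ if
$q(u)\in\{b\}\times[K]$, and the fact $x\cdot u=x$ if $q(u)=q(\epsilon)$.

The registers are $R=C\times[m]$. Register $(c,k)$ is meant to hold the $k$-th
data value of the nearby position of color $c$.

There is one transition $(p,g)\stackrel{a}{\longrightarrow}(q,f)$ for every pair
$p,q$ that satisfies, for all $\rel\in\Sign$ and $u\in D_B$:
\begin{itemize}
\item[T1] if $\rel\in\dom(p)$, then $q(\rel^{-1}u)=p_{\rel}(u)$ and
$p_{\rel}(\rel u)=q(u)$;
\item[T2] if $\rel\notin\dom(p)$, then $q(\rel^{-1}u)=\bot$.
\end{itemize}
Its label $a$, its update $f$, and the conjuncts of its guard $g$ are as follows.
\begin{itemize}
\item[T3] The label $a$ is that of the profile $(a,E,Y)$ of $q(\epsilon)$. The
guard requires $k=l$ for $(k,l)\in E$, and $\neg(k=l)$ for all other
$(k,l)\in[m]\times[m]$.
\item[T4] Suppose that $q$ sees $c$. The \emph{sources} of register $(c,k)$ are
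the term $k$, if $c=q(\epsilon)$, and the terms $(\rel,(c,k))$ for which
$p_{\rel}$ is defined and sees $c$. The guard requires $\theta=\theta'$ for all
sources $\theta,\theta'$ of $(c,k)$. The update copies one fixed source into
$(c,k)$, where copying $k$ is the update $(k,0)$. If there is no source, the
update is the guess $(k,B+1)$. Registers of unseen colors are left undefined.
\end{itemize}
Finally, $F_{\rel}=\{q\mid q(\rel u)=\bot\text{ for all }u\in D_B\}$. Since
$|D_t|\le(2|\Sign|+1)^t$ and $|Q|\le(|C|+1)^{|D_{B+1}|}$, the automaton can be
written down in elementary time. It does not depend on how $\Sign$ is interpreted.

\begin{proof}[of Proposition~\ref{prop:types}]
Consider any states $q_1,\ldots,q_n$ at the positions of $w$, and put
$\col(i)=q_i(\epsilon)$. Conditions T1 and T2 at all positions, together with
local acceptance, say exactly that
\[ q_i(\delta u)=q_{i\cdot\delta}(u)\qquad
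\text{for all $i$, $\delta\in D$, and $u\in D_B$,} \]
where the right-hand side is $\bot$ if $i\cdot\delta$ is undefined. Indeed, T1
gives the two equations that belong to an edge, T2 covers a missing predecessor,
and $F_{\rel}$ covers a missing successor. By induction on $|u|$, these equations
are equivalent to
\begin{equation}\tag{V}\label{eq:V}
q_i(u)=\col(i\cdot u)\qquad\text{for all $i$ and $u\in D_{B+1}$,}
\end{equation}
again with $\bot$ for an undefined position. If \eqref{eq:V} holds and the profile
of each $\col(i)$ is $\lambda(i)$, then $\pi(q_i)=\tp_B(i)$ for all $i$, provided
that colors are local names:
\begin{equation}\tag{N}\label{eq:N}
\col(i\cdot u)=\col(i)\ \Longrightarrow\ i\cdot u=i
\qquad\text{for all $i$ and $u\in D_B$.}
\end{equation}

\para{Every marking yields a run.}
Let $(w,M)$ be given. Each position has fewer than $K$ others within distance
$2B+3$. Going from left to right, we can therefore pick numbers in $[K]$ so that
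distinct positions within this distance get distinct numbers. Let $\col(i)$
consist of $\lambda(i)$ and the number of $i$, and define $q_i$ by \eqref{eq:V}.
Then \eqref{eq:N} holds. So does \eqref{eq:S}, since $i\cdot\delta v=i$ implies
$i\cdot\delta v\delta=i\cdot\delta$.

If $q_i$ sees $c$, there is a unique position $i_c$ of color $c$ within distance
$B+1$ of $i$. Put $\rho_i((c,k))=d^k(i_c)$, and leave the other registers
undefined. If $c=\col(i)$, then $i_c=i$. If $j\lhd i$ and $q_j$ also sees $c$,
then $j_c$ and $i_c$ are within distance $2B+3$, so $j_c=i_c$. Hence every source
of $(c,k)$ at $i$ has the value $d^k(i_c)$. If there is no source, the guess can
choose this value. The guard and the update of T4 are thus respected, and T3 holds
by the choice of $\col$. This is an accepting run that describes $(w,M)$, which
proves~(a).

\para{Every run yields a marking.}
Take an accepting run on $w$, so that \eqref{eq:V} holds. Let $M(i)$ be the last
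component of the profile of $\col(i)$. By T3, this profile is $\lambda(i)$. Only
\eqref{eq:N} remains to be shown. We first prove the weaker statement
\begin{equation}\tag{W}\label{eq:W}
\col(i\cdot u)=\col(i)\ \Longrightarrow\ w_{i\cdot u}=w_i
\qquad\text{for all $i$ and $u\in D_B$.}
\end{equation}
Let $c$ be the common color. It determines the label. By \eqref{eq:V}, every state
along the path sees $c$, since one can walk back to $i$. By T4, a register has the
same value as each of its sources. So $(c,k)$ has the same value at the two ends
of every edge of the path, whichever way the edge is traversed. At $i$ and at
$i\cdot u$, the term $k$ is a source too. Hence $d^k(i)=d^k(i\cdot u)$ for every
$k$, which proves \eqref{eq:W}.

Call a pair $(i,u)$ with $u\in D_B$ \emph{bad} if $\col(i\cdot u)=\col(i)$ and
$i\cdot u<i$. If \eqref{eq:N} fails for $(i,u)$, then $(i,u)$ or
$(i\cdot u,u^{-1})$ is bad. We claim:
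\[ \text{if $(i,\delta v)$ is bad, then so is $(i\cdot\delta,v\delta)$.} \]
Let $j=i\cdot\delta v$. By \eqref{eq:S} for $q_i$ and by \eqref{eq:V}, the
position $j\cdot\delta=(i\cdot\delta)\cdot v\delta$ exists and has the color of
$i\cdot\delta$. Applying \eqref{eq:W} to both pairs gives $w_j=w_i$ and
$w_{j\cdot\delta}=w_{i\cdot\delta}$. As $j<i$, monotonicity yields
$j\cdot\delta<i\cdot\delta$, which proves the claim.

Now suppose that $(i,u)$ is bad, with $i$ minimal. Applying the claim $|u|$ times
shows that $(i\cdot u,u)$ is bad. But $i\cdot u<i$, a contradiction. So
\eqref{eq:N} holds, and (b) follows.
\qed
\end{proof}

\begin{remark}
The sphere of radius $t$ around $i$ can be read off $\tp_{2t+1}(i)$. Its nodes are
the positions $i\cdot u$ with $u\in D_t$. Two nodes $i\cdot u$ and $i\cdot v$ are
equal iff $i\cdot uv^{-1}=i$, and $i\cdot u\lhd i\cdot v$ iff
$i\cdot u\rel v^{-1}=i$. Proposition~\ref{prop:types} therefore also provides a
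sphere automaton in the sense of \cite{B11}. A reader who prefers to quote Hanf's
theorem, as is done there, may skip Lemma~\ref{lem:local}.
\end{remark}

\section{Infinite Data Words}\label{sec:infinite}

Over infinite data words, \cite{B11} extends the logic to $\EMSO^\infty$ by a
first-order quantifier $\exists^\infty$ (``for infinitely many positions''). An
\emph{$\omega$-class register automaton} may also use atoms `$q=\infty$' in
$\Phi$, stating that $q$ occurs infinitely often. It is shown there that an
equivalent automaton exists for every sentence, and it is asked whether one can be
computed.

\begin{theorem}
For every signature $\Sign$, an $\EMSO^\infty(\Sign)$-sentence can be translated
in elementary time into an equivalent $\omega$-class register automaton.
\end{theorem}

\begin{proof}
The proof of Proposition~\ref{prop:types} applies unchanged: numbers are picked
from left to right, and a bad pair with minimal $i$ exists if any bad pair does.
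Give censuses and counts the additional value $\infty$, so that $N$ now stands for
``finite and at least $N$''. A sum is $\infty$ if one of its terms is, and is
otherwise cut off at $N$. The atoms `$q=\infty$' allow $\Phi$ to specify such
counts. In Lemma~\ref{lem:local}, there is one new case. Only finitely many
positions are near, and there are finitely many $t$-types. Hence
$\exists^\infty y\,\chi$ holds iff $\chi$ is true on the union of $\tp_t(\nu)$
with some $t$-type that infinitely many positions have. The census lists these
types. We conclude as for Theorem~\ref{thm:main}.
\qed
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Realizability of $\EMSO$ comes down to one ability of class register automata:
they can verify that a guessed coloring separates nearby positions. Registers give
equally colored positions the same letter, and condition \eqref{eq:S} together
with monotonicity makes them the same position. After that, the local type of a
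position is a table of colors, and the sentence is evaluated by counting tables.

\end{document}
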